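# The LM Rate Is Almost Never the Mismatch Capacity, and Finitely Many Superposition Layers Need Not Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper asks whether the standard achievable rates for mismatched decoding are tight for typical discrete memoryless channels. For every metric outside an explicit degenerate class, superposition coding is shown to exceed the optimized LM rate on almost every channel with positive mismatch capacity, including binary-input channels. For binary inputs and ternary outputs, a complete dichotomy is given. Either the LM rate equals zero or the Shannon capacity, or the optimized rate of $L$-layer refined superposition coding increases strictly with $L$, so that no finite $L$ reaches the mismatch capacity. The second alternative also holds on an open set of binary-input channels for each larger output alphabet.

**Index Terms**—Mismatched decoding, LM rate, superposition coding, random coding, binary-input channels, Lagrange duality.

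## I. Introduction

The mismatch capacity is the highest rate of reliable communication when the decoder must maximize a given product metric. No single-letter expression for it is known, and the single-letter upper bounds [12], [13] do not meet the achievable rates in general. A survey is given in [11].

The standard benchmark is the LM rate of Hui [1] and Csiszár and Körner [2]. It is not always tight. Csiszár and Narayan [3] improved on it using product channels, and Lapidoth [5] did so using multiple-access codes. Balakirsky [8] reported that it is tight for binary inputs. That claim was refuted in [9] by a numerically verified example, in which superposition coding is applied to pairs of channel uses; the refuted converse is re-examined in [10].

Superposition coding was introduced to this problem by Somekh-Baruch [6] and by Scarlett, Martinez and Guillén i Fàbregas [7]. The refined version in [7] makes the codewords of each cloud a Cartesian product, and bounds the resulting multiply-indexed union one index at a time. Its rate is at least as high as the single-letter rates mentioned above.

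The known counterexamples are specially constructed or numerically found. They leave open whether failure of the LM rate is the exception or the rule, and whether finitely many layers of superposition can repair it. We address both questions using the construction of [7]. Our main contributions are as follows:

1. We give a necessary and sufficient condition for refined superposition coding to beat the LM rate, and a simple sufficient test (Theorem 2).
2. For every non-degenerate metric, we show that the LM rate is strictly below the mismatch capacity for almost every channel on which the latter is positive (Theorem 3).
3. For slightly mismatched metrics, we show that superposition coding generally recovers a constant fraction of the rate loss, whereas product extensions of any fixed order recover none of it to leading order (Theorem 4).
4. We extend refined superposition coding to any number of layers (Theorem 1). For every non-trivial binary-input ternary-output channel, we show that each additional layer strictly increases the optimized rate (Theorem 5). To our knowledge, this is the first proof that the rate of [7], optimized over all of its parameters, can be exceeded.

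Clouds that carry a single deterministic letter, which we use in Theorem 2, appear in the numerical examples of [7], [9]. The projection geometry in Theorem 4 is in the spirit of Abbe and Zheng [14]. The strategy of Theorem 5, improving any finite hierarchy at its innermost level, is analogous to that of Auffinger, Chen and Zeng [15] for spin glasses.

### A. System Setup

The channel $W(y|x)$ has finite alphabets $\mathcal X$ and $\mathcal Y$, and the metric $q(x,y)$ is strictly positive. The decoder selects the codeword maximizing $\prod_i q(x_i,y_i)$, and ties count as errors. The mismatch capacity $C_{\rm M}$ is the supremum of rates achievable with vanishing average error probability. The Shannon capacity is denoted by $C$.

For an input distribution $Q$, let $P=Q\times W$. The LM rate is

$$I_{\rm LM}(Q)=\min_{\substack{\tilde P:\ \tilde P_X=Q,\ \tilde P_Y=P_Y\\ \mathbb E_{\tilde P}[\log q]\ge \mathbb E_P[\log q]}} I_{\tilde P}(X;Y), \tag{1}$$

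and it has the dual form [4]

$$I_{\rm LM}(Q)=\sup_{s\ge0,\,a(\cdot)}\mathbb E_P\left[\log\frac{q(X,Y)^se^{a(X)}}{\sum_{\bar x}Q(\bar x)q(\bar x,Y)^se^{a(\bar x)}}\right]. \tag{2}$$

We write $C_{\rm LM}=\max_QI_{\rm LM}(Q)$, and $C^{(k)}_{\rm LM}$ for the same quantity on the $k$-th product channel, divided by $k$.

We use two facts from [3]: $I_{\rm LM}$ is continuous in $Q$, and $C_{\rm M}>0$ if and only if $C_{\rm LM}>0$. It is immediate from (1) that $I_{\rm LM}(Q)>0$ if and only if

$$\mathbb E_P[\log q]>\mathbb E_{Q\times P_Y}[\log q]. \tag{3}$$

### B. Notation

Logarithms are natural. The output distribution and mutual information of a channel $V$ with input $Q$ are written $QV$ and $I(Q,V)$. The point mass at $x$ is $\delta_x$. We write $Q'\ll Q$ if the support of $Q'$ lies in that of $Q$. "Almost every" refers to Lebesgue measure on the set of transition matrices. Standard properties of types [17, Ch. 2] are used without comment.

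## II. Multi-Layer Superposition Coding

### A. Definition of the Rates

A *scheme of depth* $L\ge1$ is a joint distribution $\pi$ of $(U_1,\dots,U_L)$, where $U_L=X$ and the other variables have arbitrary finite alphabets. The *nodes* of level $\ell$ are the values $v$ of $U^\ell=(U_1,\dots,U_\ell)$ having positive probability. The root has level $0$, and the leaves have level $L$. We write $\pi(w|v)$ for the conditional probability of a child $w$ of $v$, and $Q_v$ for the law of $X$ given $v$.

A *test channel* $V$ assigns an output distribution to each leaf. Let $\tilde P=\pi\times V$ and $P=\pi\times W$. Let $\mathcal T_v$ be the set of test channels such that, conditioned on $v$, the output law under $\tilde P$ equals that under $P$, and the mean of $\log q$ is at least as large. This set is convex and compact.

Set $T_v=M_v=0$ at the leaves. For a node $v$ of level $\ell<L$, define recursively

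$$N_v(V)=I_{\tilde P}(U_{\ell+1};Y\,|\,U^\ell=v)+\sum_w\pi(w|v)M_w(V), \tag{4}$$

$$T_v=\min_{V\in\mathcal T_v}N_v(V),\qquad M_v(V)=\max\{T_v,N_v(V)\}. \tag{5}$$

The *rate* of the scheme is the value of $T_v$ at the root. Let $F_L(Q)$ be the supremum of the rates of depth-$L$ schemes with $X\sim Q$. Set $C_L=\sup_QF_L(Q)$ and $C_0=0$.

At level $L-1$ we have $T_v=I_{\rm LM}(Q_v)$. Thus $F_1=I_{\rm LM}$ and $C_1=C_{\rm LM}$. For $L=2$, the rate is

$$\min_{V\in\mathcal T_{\rm root}}\ I_{\tilde P}(U;Y)+\sum_u\pi(u)\max\big\{I_{\rm LM}(Q_u),\,I_{\tilde P}(X;Y|U=u)\big\}. \tag{6}$$

This is the refined superposition coding rate of [7, Thm. 7], with each satellite rate at its largest permitted value. Taking $U$ constant shows that $F_2\ge F_1$.

### B. Achievability

**Theorem 1.** *For every $L$, we have $C_L\le C_{\rm M}$.*

*Proof.* Fix a scheme and $\epsilon>0$. Define $T'_v,N'_v,M'_v$ by the same recursion, except that

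$$T'_v=\max\Big\{\sum_w\pi(w|v)T'_w,\ \min_{\mathcal T_v}N'_v-\epsilon\Big\}.$$

Each level loses at most $\epsilon$, so the root value decreases by at most $L\epsilon$. Put $R_v=T'_v-\sum_w\pi(w|v)T'_w\ge0$.

Choose types $\pi_n\to\pi$ with the same support as $\pi$, and let $n_v=n\pi_n(v)$. A codebook for node $v$ has length $n_v$ and is generated as follows. At a leaf, it consists of the constant word given by the leaf's input letter. At any other node, draw $\lceil e^{n_vR_v}\rceil$ independent sequences of child labels, uniformly from the type class of $\pi_n(\cdot|v)$. For each sequence and each child $w$, draw an independent codebook for $w$. A codeword is formed by choosing one sequence and one word from each of its child codebooks, and placing the word for $w$ at the positions labelled $w$. The resulting rate tends to $T'_v$.

Fix an output sequence of length $n_v$ and a conditional type $V$ of the output given the leaf label. We claim that

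$$\mathbb P[\text{some word of the codebook has conditional type }V]\le e^{-n_v(M'_v(V)-T'_v)+o(n)}, \tag{7}$$

uniformly in the sequence and in $V$. This is trivial at the leaves. At any other node, a single label sequence has the required joint type with the output with probability at most $e^{-n_vI_{\tilde P}(U_{\ell+1};Y|v)+o(n)}$. Given that it does, each of its independent child codebooks must contain a suitable word. By induction and a union bound over the label sequences, the probability in (7) is at most

$$e^{-n_v(N'_v(V)-T'_v)+o(n)}. \tag{8}$$

Taking the minimum with one gives (7).

Suppose that an error occurs. The metric factors over the children of each node. Hence there is a node $v$ at which a competitor agrees with the transmitted choices at all ancestors, uses a different label sequence, and has metric at least that of the transmitted word on the positions of $v$. This requires $R_v>0$.

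The other label sequences at $v$, together with their child codebooks, are independent of the output. By the law of large numbers and compactness, with probability tending to one every conditional type causing this event lies within $o(1)$ of $\mathcal T_v$. Since $R_v>0$, we have $\min_{\mathcal T_v}N'_v-T'_v=\epsilon$. Summing (8) over the polynomially many types and the finitely many nodes shows that the error probability vanishes. ∎

### C. Dependence on the Innermost Layer

Fix a scheme of depth $L$. Replace the values $T_v$ at level $L-1$ by free parameters $\boldsymbol r=(r_v)\ge0$, and let $f(\boldsymbol r)$ be the resulting root value. The rate of the scheme is $f(\boldsymbol r)$ with $r_v=I_{\rm LM}(Q_v)$.

**Lemma 1.**

1. *The function $f$ is convex and non-decreasing, and $|f(\boldsymbol r)-f(\boldsymbol r')|\le\max_v|r_v-r'_v|$.*
2. *$f(\boldsymbol 0)\le C_{L-1}$.*
3. *If $r_v\le F_2(Q_v)$ for all $v$, then $f(\boldsymbol r)\le C_{L+1}$.*

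*Proof.* The mutual informations in (4) are convex in $V$. Working up the tree, each $N_v$ and $M_v$ is jointly convex in $(V,\boldsymbol r)$, non-decreasing in $\boldsymbol r$, and 1-Lipschitz in the maximum norm. Minimizing over the convex set $\mathcal T_v$ preserves these properties in $\boldsymbol r$. This proves the first part.

The second part is trivial for $L=1$. For $L\ge2$, set $\boldsymbol r=\boldsymbol 0$ and restrict to test channels that do not depend on $u_{L-1}$. At level $L-2$, the chain rule gives $N_v=I_{\tilde P}(X;Y|v)$. The recursion therefore becomes that of the depth-$(L-1)$ scheme with $U_{L-1}$ deleted. The restriction can only increase the minima.

For the third part, insert a new auxiliary variable below each node $v$ of level $L-1$, chosen so that the new $T_v$ is at least $r_v-\epsilon$. For any test channel of the new scheme, the chain rule gives $N_v\ge I_{\tilde P}(X;Y|v)$, and hence

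$$M_v\ge\max\{r_v,I_{\tilde P}(X;Y|v)\}-\epsilon.$$

All mutual informations and constraints above this level depend only on the law of $(U^{L-1},X,Y)$. The new rate is therefore at least $f(\boldsymbol r)-\epsilon$. ∎

## III. Suboptimality of the LM Rate

### A. The Worst-Case Channel

Call $Q$ *regular* if $I_{\rm LM}(Q)>0$ and some distribution with marginals $Q$ and $P_Y$ has a strictly larger mean of $\log q$ than $P$. If $W>0$, then every $Q$ with $I_{\rm LM}(Q)>0$ is regular: by (3), one may take $P+\epsilon(P-Q\times P_Y)$ for small $\epsilon>0$.

In this subsection and the next, $x$ and $y$ range over the supports of $Q$ and $P_Y$.

**Lemma 2.** *For regular $Q$, the minimizer in (1) is unique and meets the metric constraint with equality. It equals $Q\times\overline W$, where*

$$\overline W(y|x)=P_Y(y)\Lambda_x(y),\qquad \Lambda_x(y)=q(x,y)^se^{a(x)+b(y)} \tag{9}$$

*for some $s>0$ and functions $a,b$.*

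*Proof.* On the feasible set, the objective equals $D(\tilde P\|Q\times P_Y)$, which is strictly convex. By regularity, there is a feasible point with full support that meets the metric constraint strictly. The objective has slope $-\infty$ when moving toward this point from any point with a zero entry, so the minimizer has full support. The Karush–Kuhn–Tucker conditions give (9) with $s\ge0$. If $s=0$, the minimizer is $Q\times P_Y$, contradicting $I_{\rm LM}(Q)>0$. Equality in the constraint follows from complementary slackness. ∎

The marginal constraints read $\sum_xQ(x)\Lambda_x(y)=1$ and $\sum_yP_Y(y)\Lambda_x(y)=1$. Define

$$A(x)=\sum_yW(y|x)\log\Lambda_x(y),\qquad B(x)=\sum_y\overline W(y|x)\log\Lambda_x(y).$$

By Lemma 2, both functions have mean $I_{\rm LM}(Q)$ under $Q$. We call $Q$ *balanced* if $A(x)=B(x)$ for each $x$ in its support, and *unbalanced* otherwise.

**Lemma 3.** *For regular $Q$ and $Q'\ll Q$,*

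$$I_{\rm LM}(Q')\ge\sum_xQ'(x)A(x)-O(\|Q'-Q\|^2),\qquad I(Q',\overline W)\le\sum_xQ'(x)B(x).$$

*Proof.* Let $\Lambda'=\sum_xQ'(x)\Lambda_x$. Substituting the parameters of (9) into (2) and using $\log z\le z-1$ gives

$$I_{\rm LM}(Q')\ge\sum_xQ'(x)A(x)-\sum_y(Q'W)(y)\big(\Lambda'(y)-1\big).$$

Since $\sum_yP_Y(y)(\Lambda'(y)-1)=0$, we may replace $Q'W$ by $Q'W-P_Y$ in the last sum. Both factors are then $O(\|Q'-Q\|)$. The second claim follows from $I(Q',\overline W)=\sum_xQ'(x)B(x)-D(Q'\overline W\|P_Y)$. ∎

### B. A Criterion for Strict Improvement

**Theorem 2.** *Let $Q$ be regular. Then $F_2(Q)>I_{\rm LM}(Q)$ if and only if*

$$I_{\rm LM}(Q')>I(Q',\overline W)\quad\text{for some }Q'\ll Q. \tag{10}$$

*Condition (10) holds whenever $Q$ is unbalanced.*

*Proof.* If (10) fails, then for any $U$ the choice $V=\overline W$ in (6) gives $I(Q,\overline W)=I_{\rm LM}(Q)$.

If (10) holds, write $Q$ as a mixture of two distributions, one of which is $Q'$ with positive weight. Let $U$ indicate the component. The objective in (6) is at least

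$$I_{\tilde P}(U,X;Y)\ge I_{\tilde P}(X;Y)\ge I_{\rm LM}(Q).$$

By Lemma 2, equality in both steps requires $\tilde P=\pi\times\overline W$. At that point, the objective strictly exceeds $I_{\tilde P}(U,X;Y)$ by (10). The minimum in (6) is attained, so it strictly exceeds $I_{\rm LM}(Q)$.

Finally, suppose that $Q$ is unbalanced. Since $B-A$ has mean zero, $B(x)>A(x)$ for some $x$. Put $Q'=(Q-\eta\delta_x)/(1-\eta)$ for small $\eta>0$. Lemma 3 gives

$$I_{\rm LM}(Q')-I(Q',\overline W)\ge\frac{\eta}{1-\eta}\big(B(x)-A(x)\big)-O(\eta^2)>0. \qquad ∎$$

In the last step, $U$ is binary and marks a small fraction of positions at which the letter $x$ is always sent. Only the unmarked positions carry satellites, so the ensemble is ordinary single-letter superposition coding.

### C. Almost Every Channel

Call $q$ *non-degenerate* if, for every two distinct inputs $x$ and $x'$, the ratio $q(x,y)/q(x',y)$ takes at least three values. Almost every metric is non-degenerate when $|\mathcal Y|\ge3$.

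**Theorem 3.** *Let $q$ be non-degenerate. For almost every $W$, either $C_{\rm M}=0$ or*

$$C_{\rm LM}<C_2\le C_{\rm M}.$$

*Proof.* See Appendix A. ∎

For binary inputs, the hypothesis is necessary. If the ratio takes at most two values, the decoder effectively sees a binary-output channel, and $C_{\rm M}=C_{\rm LM}$ for every $W$ [3]. Thus, for each binary-input metric, the LM rate is tight either for all channels or for almost no channel with $C_{\rm M}>0$.

### D. The Size of the Improvement

Suppose that $W>0$ has at least two rows, that its rows are linearly independent, and that its capacity-achieving input $Q^*$ has full support. Consider the metrics $q=We^{\epsilon h}$, with $h$ fixed and $\epsilon\downarrow0$.

Let $P=Q^*\times W$ and $\imath(x,y)=\log\big(W(y|x)/P_Y(y)\big)$. Let $g$ be the orthogonal projection of $h$ in $L^2(P)$ onto the orthogonal complement of the span of $\log W$, the functions of $x$, and the functions of $y$.

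**Theorem 4.** *For every fixed $k$,*

$$C^{(k)}_{\rm LM}=C-\tfrac12\mathbb E_P[g^2]\,\epsilon^2+o(\epsilon^2).$$

*If $\mathbb E_P[g\,\imath\,|\,X=x]\ne0$ for some $x$, then there is a constant $\kappa<\frac12\mathbb E_P[g^2]$ such that*

$$C_2\ge C-\kappa\epsilon^2+O(\epsilon^3).$$

*Proof.* See Appendix B. ∎

## IV. Binary-Input Channels

Let $\mathcal X=\{0,1\}$, and discard any outputs that never occur. Define the assumed and true log-likelihood ratios

$$t(y)=\log\frac{q(0,y)}{q(1,y)},\qquad \lambda(y)=\log\frac{W(y|0)}{W(y|1)}\in[-\infty,\infty].$$

The decoder depends on $y$ only through $t(y)$. We therefore merge outputs having the same value of $t$, and order the remaining outputs by $t$. All quantities in this section, including $C$, refer to the merged channel.

We impose the following condition.

**Condition (S).** For all real $s$ and $c$, the sequence $\lambda(y)-st(y)-c$ changes sign at most twice, ignoring zeros.

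This always holds when $|\mathcal Y|\le3$. It also holds when $\lambda$ is a convex or concave function of $t$.

Call the pair $(W,q)$ *non-trivial* if:

- (i) $\mathbb E[t(Y)|X=0]>\mathbb E[t(Y)|X=1]$;
- (ii) $\lambda$ is not an affine function of $t$;
- (iii) there are outputs with $t(y)>t(y')$ and $W(y|1)W(y'|0)>0$.

Condition (iii) is automatic when $W>0$ and $|\mathcal Y|\ge2$.

**Theorem 5.** *Suppose that (S) holds. If $(W,q)$ is non-trivial, then*

$$0<C_{\rm LM}=C_1<C_2<C_3<\cdots\le C_{\rm M}.$$

*Otherwise, $C_{\rm M}=C_{\rm LM}\in\{0,C\}$.*

The proof rests on the following lemma, in which $Q$ need not be optimal.

**Lemma 4.** *If (S) holds and $(W,q)$ is non-trivial, then every full-support $Q$ is regular and unbalanced.*

*Proof.* For full-support $Q$, condition (3) is equivalent to (i). By (iii), moving a small mass from the pairs $(1,y),(0,y')$ to the pairs $(0,y),(1,y')$ preserves the marginals and increases the mean of $\log q$. Hence $Q$ is regular.

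Let $d(y)=Q(0)\big(\overline W(y|0)-W(y|0)\big)$. The marginal constraints and the equality in the metric constraint give

$$\sum_yd(y)=0,\qquad\sum_yd(y)t(y)=0. \tag{11}$$

By (9), $\Lambda_0/\Lambda_1=e^{st+c}$ for some $s>0$ and $c$. Comparing the posterior odds under $\overline W$ and $W$ shows that $d(y)$ has the sign of $st(y)+c-\lambda(y)$. Thus $d\not\equiv0$ by (ii), and $d$ changes sign at most twice by (S).

If $d$ changed sign at most once, then $d(y)(t(y)-t_1)$ would have constant sign for some $t_1$ outside the range of $t$, contradicting (11). Hence there are two sign changes. Place them at points $t_1<t_2$ outside the range of $t$.

Since $Q(0)\Lambda_0+Q(1)\Lambda_1=1$, we have $\log\Lambda_0(y)=\phi(t(y))$, where

$$\phi(z)=-\log\big(Q(0)+Q(1)e^{-sz-c}\big)$$

is strictly concave. Let $\psi$ be the affine function agreeing with $\phi$ at $t_1$ and $t_2$. Then $\phi-\psi$ is positive on $(t_1,t_2)$ and negative outside $[t_1,t_2]$. By (11),

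$$Q(0)\big(B(0)-A(0)\big)=\sum_yd(y)\big(\phi(t(y))-\psi(t(y))\big).$$

The non-zero terms in this sum all have the same sign, and there is at least one. Therefore $B(0)\ne A(0)$. ∎

*Proof of Theorem 5.* We begin with the trivial cases.

If (i) fails, then $C_{\rm LM}=0$ by (3), and hence $C_{\rm M}=0$.

If (i) holds and (ii) fails, then $\lambda=st+c$. Here $s>0$, since $\mathbb E[\lambda|X=0]>\mathbb E[\lambda|X=1]$ whenever the rows of $W$ differ. The dual form (2) then gives $I_{\rm LM}(Q)=I(Q,W)$ for all $Q$, so $C_{\rm LM}=C$.

If (iii) fails, there is a threshold $t_0$ such that $W(\cdot|0)$ is supported on $\{t\ge t_0\}$ and $W(\cdot|1)$ on $\{t\le t_0\}$. For any $\tilde P$ feasible in (1), the difference $d(y)=\tilde P(0,y)-P(0,y)$ satisfies $d(y)(t(y)-t_0)\le0$ for every $y$. Feasibility gives $\sum_yd(y)=0$ and $\sum_yd(y)(t(y)-t_0)\ge0$. As $t$ is injective, this forces $d\equiv0$, and again $C_{\rm LM}=C$.

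Now suppose that $(W,q)$ is non-trivial. By Lemma 4 and Theorem 2, $F_2(Q)>I_{\rm LM}(Q)$ for every full-support $Q$.

We first make this inequality uniform. For fixed $\pi_{U|X}$, the rate (6) is lower semicontinuous in $Q$ on the full-support distributions. Indeed, $I_{\rm LM}$ is continuous, and limits of feasible test channels are feasible. Hence $F_2$ is lower semicontinuous there too. For $\delta>0$, the set $\{Q:I_{\rm LM}(Q)\ge\delta\}$ is compact and contains only full-support distributions. There is therefore a constant $\theta=\theta(\delta)>0$ such that

$$F_2(Q)\ge(1+\theta)I_{\rm LM}(Q)\quad\text{whenever }I_{\rm LM}(Q)\ge\delta. \tag{12}$$

We now argue by induction on $L$, starting from $C_1>C_0=0$. Suppose that $C_L-C_{L-1}=3\delta>0$, and fix $\epsilon\in(0,\delta)$. Choose a depth-$L$ scheme with rate $f(\boldsymbol r)\ge C_L-\epsilon$, where $r_v=I_{\rm LM}(Q_v)$.

Let $\boldsymbol r^-$ be obtained from $\boldsymbol r$ by setting to zero every entry that is at least $\delta$. The first two parts of Lemma 1 give

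$$f(\boldsymbol r^-)\le f(\boldsymbol 0)+\delta\le C_{L-1}+\delta\le f(\boldsymbol r)-\delta.$$

Put $\boldsymbol r^+=\boldsymbol r+\theta(\boldsymbol r-\boldsymbol r^-)$. By (12) and $F_2\ge I_{\rm LM}$, we have $r^+_v\le F_2(Q_v)$ for every $v$. The third part of Lemma 1 and the convexity of $f$ now yield

$$C_{L+1}\ge f(\boldsymbol r^+)\ge f(\boldsymbol r)+\theta\big(f(\boldsymbol r)-f(\boldsymbol r^-)\big)\ge C_L-\epsilon+\theta\delta.$$

Letting $\epsilon\to0$ gives $C_{L+1}>C_L$. Theorem 1 completes the proof. ∎

The argument places no bound on the auxiliary alphabets and does not require any supremum to be attained.

## V. Examples

### A. The Known Binary-Input Counterexample

The example of [9] has

$$W=\begin{bmatrix}0.97&0.03&0\\0.1&0.1&0.8\end{bmatrix},\qquad q=\begin{bmatrix}1&1&1\\1&0.5&1.36\end{bmatrix}.$$

Here $t=(0,\log2,-\log1.36)$, and (i)–(iii) hold by inspection. Theorem 5 therefore gives $C_{\rm M}>C_{\rm LM}$ without numerical optimization or a product channel. It also shows that three layers beat every two-layer scheme on this channel.

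### B. Biased Treatment of Erasures

Let $W(\cdot|0)=(1-p-e,\,e,\,p)$ and $W(\cdot|1)=(p,\,e,\,1-p-e)$, with $p,e>0$ and $2p+e<1$. Suppose that the decoder uses $t=(\ell,\tau,-\ell)$ with $|\tau|<\ell$.

For $\tau=0$, the metric is equivalent to maximum likelihood. For every $\tau\ne0$, the pair is non-trivial, and the rates $C_L$ are strictly increasing.

### C. Larger Output Alphabets

Fix $|\mathcal Y|\ge3$. Consider the pairs $(W,q)$ for which $W>0$, $t$ is injective, and $\lambda$ is a strictly increasing and strictly convex function of $t$. These form a non-empty open set, and each satisfies (S) and (i)–(iii). Theorem 5 applies throughout this set.

## VI. Conclusion

The worst-case channel in the LM rate agrees with the true channel in one average over the input letters. For the LM rate to be tight, that agreement must hold for each letter separately, and almost every channel violates this requirement. For non-trivial binary-input channels satisfying (S), it is violated at every full-support input distribution, so the improvement can be repeated inside each layer.

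These results do not determine the mismatch capacity. In particular, we do not know whether $\lim_{L\to\infty}C_L=C_{\rm M}$, or how $C_L$ compares with superposition coding on product channels. It also remains open whether the rates $C_L$ increase strictly for almost every channel on general alphabets, and when the LM rate is tight within the exceptional set of Theorem 3.

## Appendix A: Proof of Theorem 3

We may assume that $W>0$. Suppose that $C_{\rm M}>0$ and $C_2=C_{\rm LM}$, and let $Q$ maximize $I_{\rm LM}$. Then $Q$ is regular, and it is balanced by Theorem 2.

Applying Lemma 3 to $Q'=(1-\eta)Q+\eta\delta_x$ and using the optimality of $Q$ shows that $A(x)\le I_{\rm LM}(Q)$ on the support $\mathcal S$ of $Q$. Since $A$ has mean $I_{\rm LM}(Q)$, we obtain

$$A(x)=B(x)=I_{\rm LM}(Q),\qquad x\in\mathcal S. \tag{13}$$

There are finitely many possible sets $\mathcal S$. By Fubini's theorem, it suffices to fix $\mathcal S$ and show that the submatrices $(W(y|x))_{x\in\mathcal S}$ satisfying (13) for some $Q$ form a null set. Write $m=|\mathcal S|\ge2$ and $d=|\mathcal Y|$. The space of such submatrices has dimension $m(d-1)$.

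### Step 1: Parametrization

Let $\Theta$ be the set of triples $\vartheta=(Q,P_Y,s)$, where $Q$ and $P_Y$ have full support on $\mathcal S$ and $\mathcal Y$, and $s>0$. This is a connected open set of dimension $m+d-1$.

For each $\vartheta$, there is a unique $\Lambda$ of the form (9) satisfying the two marginal constraints [16]. The corresponding $(a,b)$ maximize

$$\sum_xQ(x)a(x)+\sum_yP_Y(y)b(y)-\sum_{x,y}Q(x)P_Y(y)q(x,y)^se^{a(x)+b(y)}.$$

The Hessian is negative definite once one coordinate of $a$ is fixed. By the implicit function theorem, $\Lambda$, $\overline W$ and $B$ are real-analytic functions of $\vartheta$.

### Step 2: The Parameters Lie in a Null Set

Let $\Theta_0$ be the set of $\vartheta$ for which $B(x)$ does not depend on $x$. We show that $\Theta_0\ne\Theta$.

Fix $P_Y$ and $s$, and let $Q\to\delta_{x_0}$. The marginal constraints give $\Lambda_x\le1/\min_yP_Y(y)$, and then $\Lambda_{x_0}\to1$. Hence $B(x_0)\to0$. For $x\ne x_0$, the function $\Lambda_x$ converges to a multiple of $(q(x,\cdot)/q(x_0,\cdot))^s$, which is not constant. Hence $B(x)$ has a positive limit.

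Thus $\Theta_0$ lies in the zero set of a non-zero analytic function, and is a null set.

### Step 3: The Channels Compatible with a Given Parameter

If (13) holds, then $\vartheta\in\Theta_0$, and $\Delta=W-\overline W$ satisfies

$$\sum_y\Delta(x,y)=0,\qquad\sum_xQ(x)\Delta(x,y)=0,\qquad\sum_y\Delta(x,y)\log\Lambda_x(y)=0 \tag{14}$$

for all $x\in\mathcal S$ and $y\in\mathcal Y$. The first two families of equations together have rank $m+d-1$. We claim that the full system has its largest possible rank, $2m+d-1$, at every point of $\Theta_0$.

First, no $\Lambda_x$ is constant on $\Theta_0$. Otherwise $B$ would vanish identically, so every $\Lambda_x$ would be constant, contradicting non-degeneracy.

If the rank were smaller, there would be a relation

$$\alpha(x)+Q(x)\gamma(y)+c(x)\log\Lambda_x(y)=0$$

with $c\not\equiv0$. Then $\gamma$ is not constant, so $c(x)\ne0$ for every $x$. It follows that $\log\Lambda_x(y)=\mu_x\gamma(y)+\nu_x$ with $\mu_x\ne0$. The marginal constraint becomes

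$$\sum_xQ(x)e^{\mu_x\gamma(y)+\nu_x}=1\quad\text{for all }y.$$

The left-hand side is a strictly convex function of $\gamma(y)$, so $\gamma$ takes at most two values. The same is then true of every ratio $\Lambda_x/\Lambda_{x'}$, again contradicting non-degeneracy. This proves the claim.

### Step 4: Dimension Count

The rank of (14) is maximal on an open set containing $\Theta_0$. On that set, the solution space has dimension $j=md-(2m+d-1)$, and locally has a smooth basis $\Delta_1^\vartheta,\dots,\Delta_j^\vartheta$. Consider the smooth map

$$(\vartheta,z)\longmapsto\overline W^{\,\vartheta}+\sum_{i=1}^jz_i\Delta_i^\vartheta.$$

Its domain has dimension $(m+d-1)+j=m(d-1)$, which is the dimension of the space of matrices with unit row sums. It therefore maps null sets to null sets.

Every submatrix satisfying (13) lies in the image of $\Theta_0\times\mathbb R^j$ under one of countably many such local maps. By Step 2, these images are null. ∎

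## Appendix B: Proof of Theorem 4

Write $h=g+\sigma\log W+\alpha(x)+\beta(y)$.

### Step 1: A Lower Bound

Fix a two-layer scheme $\pi$ with $X\sim Q^*$, and extend $P$ to $\pi\times W$. Let $\jmath(u,y)=\log\big(P(y|u)/P_Y(y)\big)$. Fix $\mu\ge0$ and put $\rho=1-\mu\epsilon$.

For $\tilde P$ feasible in (6), write $\Delta=\tilde P-P$ and $\langle\Delta,w\rangle=\sum\Delta w$. The $(U,X)$-marginal and the $Y$-marginal of $\Delta$ vanish. Therefore

$$I_{\tilde P}(U,X;Y)=C+\langle\Delta,\log W\rangle+D(\tilde P\|P), \tag{15}$$

$$I_{\tilde P}(U;Y)\ge I_P(U;Y)+\langle\Delta,\jmath\rangle.$$

The metric constraint reads

$$(1+\epsilon\sigma)\langle\Delta,\log W\rangle\ge-\epsilon\langle\Delta,g\rangle.$$

For any $w$, the variational formula for relative entropy gives

$$\rho D(\tilde P\|P)-\epsilon\langle\Delta,w\rangle\ge-\rho\log\mathbb E_P\big[e^{\epsilon(w-\mathbb E_Pw)/\rho}\big]. \tag{16}$$

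Taking $w=\rho g/(1+\epsilon\sigma)-\mu\jmath$ and combining these relations, we obtain, uniformly in $\tilde P$,

$$I_{\tilde P}(U;Y)+\rho I_{\tilde P}(X;Y|U)\ge I_P(U;Y)+\rho I_P(X;Y|U)-\frac{\epsilon^2}2\mathrm{Var}_P(g-\mu\jmath)+O(\epsilon^3). \tag{17}$$

With $U$ constant and $\mu=0$, this gives

$$C_{\rm LM}\ge C-\tfrac12\mathbb E_P[g^2]\epsilon^2+O(\epsilon^3). \tag{18}$$

The same argument with $\rho=1$ and $w=h$ gives $I_{\rm LM}(Q')\ge I(Q',W)-O(\epsilon^2)$ for every $Q'$.

### Step 2: Superposition Coding

In (6), bound each maximum below by $(1-\rho)I_{\rm LM}(Q_u)+\rho I_{\tilde P}(X;Y|U=u)$. Using (17) and the last bound of Step 1, we obtain

$$C_2\ge C-\frac{\epsilon^2}2\mathrm{Var}_P(g-\mu\jmath)+O(\epsilon^3).$$

If $\mathbb E_P[g\jmath]>0$, then this variance is strictly below $\mathbb E_P[g^2]$ for small $\mu>0$. It remains to find such a scheme.

Since $\mathbb E_P[g\,\imath]=0$, the hypothesis gives a letter $x$ with $\mathbb E_P[g\,\imath|X=x]>0$. Let $U$ be binary, with $U=1$ having probability $\eta$ and occurring only when $X=x$. Then $\jmath(1,y)=\imath(x,y)$ and $\jmath(0,y)=O(\eta)$. As $g$ is orthogonal to every function of $y$,

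$$\mathbb E_P[g\jmath]=\eta\,\mathbb E_P[g\,\imath|X=x]+O(\eta^2).$$

This is positive for small $\eta$, which proves the second claim of the theorem.

### Step 3: Product Channels

Using product inputs in (2) shows that $C^{(k)}_{\rm LM}\ge C_{\rm LM}$, so (18) gives the required lower bound.

For the upper bound, let $Q$ be an optimal input on $\mathcal X^k$ for the given $\epsilon$. Then $I(Q,W^k)\to kC$. The rows of $W^k$ are linearly independent, so its capacity-achieving input is unique, and $Q\to(Q^*)^k$.

Work in $L^2(Q\times W^k)$. Let $j_Q$ be the component of $\log W^k$ orthogonal to all functions of the input and all functions of the output. Let $g_Q$ be the component of $\sum_ih(x_i,y_i)$ orthogonal to those functions and to $\log W^k$. Both are continuous in $Q$ near $(Q^*)^k$, and $j_Q\ne0$ because $W^k$ has rank greater than one. At $(Q^*)^k$ we have $g_Q=\sum_ig(x_i,y_i)$. Hence $\mathbb E[g_Q^2]\to k\,\mathbb E_P[g^2]$.

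Choose

$$\tilde P=(Q\times W^k)\,(1+\epsilon g_Q-c\,j_Q).$$

This has the required marginals. It meets the metric constraint with equality for a value of $c$ satisfying

$$c\,\mathbb E[j_Q^2]=\epsilon^2\mathbb E[g_Q^2]+O(\epsilon^3).$$

The identity corresponding to (15) then gives

$$I_{\tilde P}(X^k;Y^k)=I(Q,W^k)-c\,\mathbb E[j_Q^2]+\frac{\epsilon^2}2\mathbb E[g_Q^2]+O(\epsilon^3)\le kC-\frac{k\epsilon^2}2\mathbb E_P[g^2]+o(\epsilon^2).$$

Dividing by $k$ completes the proof. ∎

## References

[1] J. Hui, "Fundamental issues of multiple accessing," Ph.D. dissertation, MIT, 1983.

[2] I. Csiszár and J. Körner, "Graph decomposition: A new key to coding theorems," *IEEE Trans. Inf. Theory*, vol. 27, no. 1, pp. 5–12, 1981.

[3] I. Csiszár and P. Narayan, "Channel capacity for a given decoding metric," *IEEE Trans. Inf. Theory*, vol. 41, no. 1, pp. 35–43, 1995.

[4] N. Merhav, G. Kaplan, A. Lapidoth, and S. Shamai, "On information rates for mismatched decoders," *IEEE Trans. Inf. Theory*, vol. 40, no. 6, pp. 1953–1967, 1994.

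[5] A. Lapidoth, "Mismatched decoding and the multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 42, no. 5, pp. 1439–1452, 1996.

[6] A. Somekh-Baruch, "On achievable rates and error exponents for channels with mismatched decoding," *IEEE Trans. Inf. Theory*, vol. 61, no. 2, pp. 727–740, 2015.

[7] J. Scarlett, A. Martinez, and A. Guillén i Fàbregas, "Multiuser random coding techniques for mismatched decoding," arXiv:1311.6635.

[8] V. Balakirsky, "A converse coding theorem for mismatched decoding at the output of binary-input memoryless channels," *IEEE Trans. Inf. Theory*, vol. 41, no. 6, pp. 1889–1902, 1995.

[9] J. Scarlett, A. Somekh-Baruch, A. Martinez, and A. Guillén i Fàbregas, "A counter-example to the mismatched decoding converse for binary-input discrete memoryless channels," *IEEE Trans. Inf. Theory*, vol. 61, no. 10, pp. 5387–5395, 2015.

[10] J. Scarlett, "Diagnosing the refuted mismatched decoding converse for binary-input channels," arXiv:2609.28109, 2026.

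[11] J. Scarlett, A. Guillén i Fàbregas, A. Somekh-Baruch, and A. Martinez, "Information-theoretic foundations of mismatched decoding," *Found. Trends Commun. Inf. Theory*, vol. 17, no. 2–3, 2020.

[12] E. Asadi Kangarshahi and A. Guillén i Fàbregas, "A single-letter upper bound to the mismatch capacity," arXiv:2004.01785.

[13] A. Somekh-Baruch, "A single-letter upper bound on the mismatch capacity via multicast transmission," arXiv:2007.14322.

[14] E. Abbe and L. Zheng, "Linear universal decoding for compound channels," *IEEE Trans. Inf. Theory*, vol. 56, no. 12, 2010.

[15] A. Auffinger, W.-K. Chen, and Q. Zeng, "The SK model is full-step replica symmetry breaking at zero temperature," *Comm. Pure Appl. Math.*, vol. 73, no. 5, 2020.

[16] R. Sinkhorn, "Diagonal equivalence to matrices with prescribed row and column sums," *Amer. Math. Monthly*, vol. 74, no. 4, pp. 402–405, 1967.

[17] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.
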